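\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\bM}[1]{{}^{1}\overline{\mathcal{M}}_{0,#1}(r)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Conformal blocks over number fields, by taking invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

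\begin{abstract}
  We give a short proof of Godfard's theorem that the flat bundles of conformal blocks of a modular, ribbon or braided
  fusion category, and all the isomorphisms relating them, can be defined over one number field.
  The model is given by a single formula: tensor with a Picard--Vessiot ring built from the two- and three-point blocks,
  and take invariants under semilinear automorphisms. The argument needs no truncation of the functor, no family of functors
  and no inductive descent.
\end{abstract}

\maketitle


\section{Introduction}

Etingof and Varchenko conjectured that the flat connections coming from braided and modular fusion categories have models
over $\overline{\Q}$ \cite[4.26]{EV}. Godfard proved a stronger statement \cite[Theorem 4.1]{Godfard}: one number field suffices for all
the connections attached to a given category and for all their compatibilities.

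This note gives a simpler proof of the stronger statement.

\subsection{Conformal blocks and their fields of definition}

A modular fusion category determines a flat bundle $\cV_g(\lambda_1,\dots,\lambda_n)$ on a moduli stack of curves
for each genus $g$ and each list of simple objects $\lambda_1,\dots,\lambda_n$.
These \emph{conformal blocks} are related by isomorphisms describing what happens when
marked points are glued, forgotten or permuted. The whole system is called a geometric modular functor.
Ribbon and braided fusion categories give similar systems in genus $0$. The stacks involved are defined over $\Q$.
The bundles, however, are obtained from their monodromy by the Riemann--Hilbert correspondence, so they are a priori only defined over $\C$.

\begin{theorem*}[\ref{main}]
  Every geometric modular functor, genus $0$ geometric modular functor or geometric braided functor over $\C$
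  is isomorphic to the base change of a functor of the same kind and level over a number field.
\end{theorem*}

\subsection{Earlier work}

The only earlier proof we know is that of \cite[Section 4]{Godfard}. It cuts the functor down to finite truncations,
spreads each truncation out over a smooth variety, shows that the resulting analytic family of categories is constant, and specializes.
The models of the different truncations are then matched by induction. This takes a second specialization argument,
full faithfulness of truncation over number fields, and Galois descent at each stage.

We keep Godfard's setting and two results over $\C$ on which his proof also rests: a functor is determined by its category
(Theorem~\ref{reconstruction}), and Ocneanu rigidity (Theorem~\ref{ocneanu}), whose relevance was pointed out in \cite{EV}.
They are used only to see that a functor has finitely many conjugates under $\Aut(\C)$.
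None of the steps listed above is needed. In particular we use neither the reconstruction theorem for truncated functors
\cite[5.11]{GodfardHodge}, nor the continuous dependence of the category on the functor, nor rigidity along paths \cite[7.7]{GodfardHodge}.

The algebra that replaces them is classical. Lemmas~\ref{ring} and~\ref{submodules} are standard arguments of Picard--Vessiot theory;
see \cite[Chapter 1]{vdPS}, and \cite{Maurischat} for a general framework. They make explicit, in a special case, Deligne's theorem that a
Tannakian category with a tensor generator has a fiber functor over a finite extension \cite[6.20]{Deligne}, and we use them
as Fontaine uses period rings \cite{Fontaine}. Both lemmas are proved below. That finitely many conjugates should
force a model over a number field is a familiar principle from work on Belyi's theorem \cite{GonzalezDiez}.
What we add is the observation that one Picard--Vessiot ring works for the sections of all conformal blocks at once.

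\subsection{Outline of the proof}

Let $G$ be the group of semilinear automorphisms of a functor $\cV$. Its image in $\Aut(\C)$ has finite index.
As in Galois descent, one would like to take $G$-invariant sections, but there may be too few of them. We therefore enlarge the scalars first.

Let $W$ be the sum of the fibers of the blocks of spheres with two or three marked points, and of their duals. This space is finite dimensional.
Adjoining to $\C$ the coordinates of an invariant basis of $W$ gives a ring $P$ whose invariants form a number field $K$.
By the gluing axiom, the fiber of any block at a totally degenerate curve is built from $W$. By Taylor expansion at that curve,
so is every space of sections of the block. Hence $P\otimes_\C\cV$ is generated by its invariants, and the model is
\[
  \cV_K=(P\otimes_\C\cV)^G .
\]
Since this formula is functorial, the gluing, forgetful and permutation isomorphisms descend along with the bundles.

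\subsection{Organization of the paper}

Section~\ref{sectionfunctors} recalls the definitions and the two results quoted above.
Section~\ref{sectionsemilinear} contains three lemmas on semilinear actions, which do not involve fusion categories.
The theorem is proved in Section~\ref{sectionproof}.


\section{Geometric functors and their categories}\label{sectionfunctors}

We follow the definitions of \cite[Section 2]{Godfard}.

\subsection{Twisted moduli spaces of curves}

Fix integers $r,s\geq 1$. Let $\oM_{g,n}(r)$ be the stack obtained from $\oM_{g,n}$ by extracting an $r$-th root along each branch
of the boundary \cite{Chiodo}. Over it, $\oM_g^n(r)$ is the gerbe of $r$-th roots of the $n$ tangent lines at the marked points.
Adding an $s$-th root of the anomaly line bundle gives $\oM_g^n(r,s)$. Finally, $\bM{n}$ is the gerbe over $\oM_{0,n+1}(r)$
of $r$-th roots of the tangent line at one distinguished marked point. By convention,
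$\oM_0^2(r)=\mathrm{B}\mu_r$, $\oM_0^2(r,s)=\mathrm{B}\mu_r\times\mathrm{B}\mu_s$ and $\bM{1}=\Spec\Q$.

These are smooth, proper, geometrically connected Deligne--Mumford stacks over $\Q$. The gluing, forgetful and permutation maps,
and the identifications between their composites, are defined over $\Q$ \cite[Sections 2.2 and 2.4]{Godfard}.
We call \emph{basic} the stacks of spheres with two or three marked points, that is,
$\oM_0^n(r,s)$, $\oM_0^n(r)$ and $\bM{n-1}$ for $n=2,3$. A basic stack is the classifying stack of a finite group scheme,
so it has a $\Q$-point.

A \emph{chart} of a stack $X$ over $\Q$ is an \'etale map $U\to X$ from an affine scheme.
For a $\Q$-algebra $A$, a \emph{flat bundle} $E$ on $X_A$ is an algebraic vector bundle with an $A$-linear flat connection.
We view it as a sheaf on $X$: for each chart $U$, we write $E(U)$ for the $\cO(U)\otimes_\Q A$-module of its sections over $U_A$.

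\subsection{Modular and braided functors}

Let $\Lambda$ be a finite set of colors, with an involution $\dagger$ and a distinguished element $0=0^\dagger$.
Let $K$ be a field of characteristic $0$.

\begin{definition}[{\cite[2.5, 2.7 and 2.10]{Godfard}}]
  A \emph{geometric modular functor} of level $(r,s)$ over $K$ consists of flat bundles $\cV_g(\underline\lambda)$ on $\oM_g^n(r,s)_K$,
  for $(g,n)\neq(0,0),(0,1),(1,0)$ and $\underline\lambda\in\Lambda^n$, and of the following horizontal \emph{structural isomorphisms}.
  For the separating gluing maps $q$, the non-separating gluing maps $p$, the forgetful maps $f$ and the permutations $\pi$, they are
  \begin{align*}
    q^*\cV_{g_1+g_2}(\underline\lambda,\underline\lambda')&\simeq
      \bigoplus_{\mu\in\Lambda}\cV_{g_1}(\underline\lambda,\mu)\boxtimes\cV_0(\mu,\mu^\dagger)^\vee\boxtimes\cV_{g_2}(\underline\lambda',\mu^\dagger),
      \tag{G-sep}\\
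    p^*\cV_g(\underline\lambda)&\simeq
      \bigoplus_{\mu\in\Lambda}\cV_{g-1}(\underline\lambda,\mu,\mu^\dagger)\boxtimes\cV_0(\mu,\mu^\dagger)^\vee,
      \tag{G-nonsep}\\
    f^*\cV_g(\underline\lambda)&\simeq\cV_g(\underline\lambda,0),\qquad \cV_0(0,0)\simeq(\cO,d),\tag{N}\\
    \cV_g(\underline\lambda)&\simeq\pi^*\cV_g(\lambda_{\pi(1)},\dots,\lambda_{\pi(n)}).\tag{Perm}
  \end{align*}
  A \emph{genus $0$ geometric modular functor} of level $r$ consists of the same data for $g=0$, on the stacks $\oM_0^n(r)_K$.

  A \emph{geometric braided functor} of level $r$ consists of flat bundles $\cV(\mu;\underline\lambda)$ on $\bM{n}_K$,
  for $n\geq 1$, $\mu\in\Lambda$ and $\underline\lambda\in\Lambda^n$. Its structural isomorphisms are
  \[
    q^*\cV(\mu;\underline\lambda,\underline\lambda')\simeq
      \bigoplus_{\nu\in\Lambda}\cV(\mu;\underline\lambda,\nu)\boxtimes\cV(\nu;\underline\lambda'),\tag{G}
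  \]
  forgetful and permutation isomorphisms as above, and trivializations of the $\cV(\lambda;\lambda)$.

  In each case the structural isomorphisms must satisfy the coherence and symmetry identities of \emph{loc.\ cit.}
  One also requires $\cV_0(\lambda,\lambda^\dagger)\neq 0$ in the first two cases, and in the third that $\cV(0;\lambda,\mu)\neq 0$ exactly when
  $\mu=\lambda^\dagger$. An object of any of these three kinds is a \emph{geometric functor}.
\end{definition}

Only the shape of the axioms will matter: each is either an equality between composites of maps induced by structural isomorphisms,
or a condition on ranks. An \emph{isomorphism} of geometric functors will mean a family of horizontal isomorphisms of bundles
commuting with the structural ones, \emph{without relabeling the colors}.
In a modular functor over $\C$, the group $\mu_s$ acts on all fibers through a single character, the \emph{central charge}.

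\subsection{Relationship with fusion categories}

The first result below comes from work of Bakalov--Kirillov \cite[5.4.1 and 6.7.13]{BK}, Andersen--Ueno \cite{AU} and
Etingof--Penneys \cite{EP}. Both results concern objects over $\C$ only.

\begin{theorem}[{\cite[Section 5, Theorem 5.9]{GodfardHodge}}]\label{reconstruction}
  A geometric modular, genus $0$ modular or braided functor over $\C$ has an associated modular, ribbon or braided fusion category, respectively.
  Its simple objects are indexed by $\Lambda$, and its fusion coefficients are the ranks of the bundles of three-pointed spheres.
  If two functors have the same kind and level, the same central charge in the modular case, and equivalent categories,
  then they are isomorphic after relabeling the colors.\footnote{In \cite{GodfardHodge} a functor is identified with its pullbacks to higher levels.
  The change of level maps are surjective on fundamental groups, so these pullbacks are fully faithful on flat bundles
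  and the isomorphism exists at the given level.}
\end{theorem}

\begin{theorem}[{Ocneanu rigidity \cite[Theorem 2.28 and Remark 2.33]{ENO}}]\label{ocneanu}
  Only finitely many equivalence classes of fusion categories over $\C$ have prescribed fusion coefficients,
  and each fusion category has finitely many braidings.
\end{theorem}

Let $\cV$ be a geometric functor over $\C$ and let $\sigma$ be a field automorphism of $\C$. As the stacks and their maps are defined over $\Q$,
extension of scalars along $\sigma$ produces a geometric functor $\cV^\sigma=\C\otimes_{\sigma,\C}\cV$.

\begin{corollary}\label{finiteorbit}
  The functors $\cV^\sigma$, for $\sigma\in\Aut(\C)$, fall into finitely many isomorphism classes.
\end{corollary}

\begin{proof}
  They have the same level, colors and ranks as $\cV$. By Theorem~\ref{ocneanu}, they give finitely many braided categories up to equivalence.
  Each of these has finitely many twists, because two twists differ by a tensor automorphism of the identity functor,
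  and such automorphisms form a finite group \cite[Section 4.14]{EGNO}.
  There are also finitely many characters of $\mu_s$ and finitely many relabelings of $\Lambda$. Now apply Theorem~\ref{reconstruction}.
\end{proof}


\section{Semilinear actions}\label{sectionsemilinear}

In this section, $G$ is an abstract group acting on the field $\C$ through a subgroup of finite index $h$ in $\Aut(\C)$.
A \emph{$G$-module} is a complex vector space with an additive action of $G$ such that $\gamma(av)=\gamma(a)\gamma(v)$ for $a\in\C$.
Direct sums, tensor products and duals of $G$-modules are $G$-modules. We fix a finite dimensional $G$-module $W$.

\subsection{A Picard--Vessiot ring}

\begin{lemma}\label{ring}
  There is a non-zero, finitely generated, commutative $\C$-algebra $P$, with an action of $G$ by ring automorphisms extending that on $\C$, such that:
  \begin{enumerate}
    \item the $P$-module $P\otimes_\C W$ has a basis of $G$-invariant elements;
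    \item the only $G$-stable ideals of $P$ are $0$ and $P$;
    \item the ring of invariants $K=P^G$ is a number field.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $d=\dim W$, and let $R=\Sym\bigl((W^\vee)^{\oplus d}\bigr)[1/{\det}]$ be the coordinate ring of the variety of bases of $W$.
  The action of $G$ on $W^\vee$ extends to $R$, since it multiplies $\det$ by non-zero scalars.
  The $d$ copies of the canonical element of $W^\vee\otimes W$ form an invariant basis of $R\otimes_\C W$.
  Let $P$ be the quotient of $R$ by an ideal that is maximal among the proper $G$-stable ideals. Then (1) and (2) hold.

  A non-zero element of $K$ generates a stable ideal, so it is a unit. Thus $K$ is a field.
  Let $Z$ be the non-empty affine algebraic set of $\C$-algebra maps $z:P\to\C$, and let $m$ be its number of irreducible components.
  Take $f\in K\setminus\Q$. For every $a\in\Q$ the element $f-a$ is a unit, so the function $z\mapsto z(f)$ takes no rational value.
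  By Chevalley's theorem, a non-constant regular function on an irreducible variety omits only finitely many values.
  Hence $f$ is constant on each component of $Z$ and takes at most $m$ values.

  This set of values is $G$-stable, since $\gamma(z(f))$ is the value of $f$ at $\gamma\circ z\circ\gamma^{-1}\in Z$.
  So each $z(f)$ has at most $mh$ conjugates under $\Aut(\C)$, and is therefore algebraic of degree at most $mh$.
  As $z$ is injective on the field $K$, the same is true of $f$. The primitive element theorem gives $[K:\Q]\leq mh$.
\end{proof}

We fix $P$ and $K$ for the rest of the section. Note that $K$ need not lie in the subfield $\C$ of $P$.

\begin{lemma}\label{submodules}
  Let $V$ be a $K$-vector space, and let $G$ act on $P\otimes_KV$ through $P$.
  Every $G$-stable $P$-submodule $N\subset P\otimes_KV$ is generated by $N\cap V$.
\end{lemma}

\begin{proof}
  After dividing by $P\otimes_K(N\cap V)$, we may assume that $N\cap V=0$. Suppose that $N\neq 0$.
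  Choose a basis $(v_j)$ of $V$, a minimal finite set $J$ such that $N$ has a non-zero element of the form $\sum_{j\in J}p_jv_j$,
  and an index $i\in J$. The coefficients $p_i$ of the elements of $N$ of this form make up a non-zero stable ideal of $P$.
  So one of these elements, say $w$, has $p_i=1$. For $\gamma\in G$, the element $\gamma w-w$ of $N$ does not involve $v_i$,
  and it vanishes by minimality of $J$. Hence $w$ has its coefficients in $K$, which contradicts $N\cap V=0$.
\end{proof}

\subsection{Split modules}\label{subsectionsplit}

For a $G$-module $M$ of any dimension, put $M_K=(P\otimes_\C M)^G$. We say that $M$ is \emph{split} if $M_K$ generates the $P$-module $P\otimes_\C M$.
In that case the natural map is an isomorphism
\begin{equation}\label{comparison}
  P\otimes_KM_K\xrightarrow{\ \sim\ }P\otimes_\C M .
\end{equation}
Indeed, its kernel is stable and meets $M_K$ trivially, so it vanishes by Lemma~\ref{submodules}.

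The module $W$ is split. Direct sums, tensor products and unions of split modules are split by definition.
By \eqref{comparison} and Lemma~\ref{submodules}, \emph{every $G$-submodule of a split module is split}.

\subsection{From one fiber to all sections}

Let $E$ be a flat bundle on $X_\C$, where $X$ is a smooth Deligne--Mumford stack over $\Q$. An \emph{action of $G$ on $E$} is a $G$-module structure
on $E(U)$, for each chart $U$, that commutes with restriction maps, with multiplication by $\cO(U)$, and with covariant derivatives along vector fields on $U$.
For $x\in X(\Q)$, the fiber $E_x$ is then a $G$-module.

\begin{lemma}\label{taylor}
  Assume that $X$ is proper and geometrically connected, and let $G$ act on $E$.
  If $E_x$ is split for some $x\in X(\Q)$, then $E(U)$ is split for every chart $u:U\to X$.
\end{lemma}

\begin{proof}
  The quasi-coherent sheaf $u_*\cO_U$ on $X$ is the directed union of its coherent subsheaves $\cF$ \cite[15.4]{LMB}.
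  Hence $E(U)=H^0(X,E\otimes_{\cO_X}u_*\cO_U)$ is the union of the $G$-submodules
  \[
    S_\cF=H^0(X,E\otimes_{\cO_X}\cF).
  \]
  These are finite dimensional over $\C$, because $X_\C$ is proper \cite[Theorem 1.2]{Olsson}.
  It suffices to embed each $S_\cF$ equivariantly into a direct sum of copies of $E_x$.

  As $X$ is smooth and Deligne--Mumford, the infinitesimal neighborhoods of $x$ are maps $i_k:\Spec A_k\to X$
  with $A_k=\Q[t_1,\dots,t_e]/(t_1,\dots,t_e)^k$ and $e=\dim X$.
  Every vector of $E_x$ extends uniquely to a formal horizontal section of $E$ \cite[8.9]{Katz}.
  This gives isomorphisms $i_k^*E\simeq E_x\otimes_\Q A_k$, which are $G$-equivariant by uniqueness.
  Taylor expansion at $x$ thus defines maps of $G$-modules
  \[
    T_k:S_\cF\longrightarrow i_k^*(E\otimes_{\cO_X}\cF)\simeq E_x\otimes_\Q i_k^*\cF .
  \]
  Since $G$ acts trivially on the $\Q$-vector space $i_k^*\cF$, the target is a direct sum of copies of $E_x$.

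  Suppose that $T_k(\xi)=0$ for all $k$. By Krull's intersection theorem, $\xi$ vanishes over an open substack of $X_\C$ containing $x$.
  The preimage of this substack is dense in $U_\C$, because $X_\C$ is irreducible and $u$ is \'etale.
  Since $\xi$ is a section of a vector bundle on the reduced scheme $U_\C$, we get $\xi=0$.
  So the kernels of the $T_k$ form a decreasing sequence with zero intersection in a finite dimensional space,
  and $T_k$ is injective for large $k$.
\end{proof}


\section{Descent of geometric functors to number fields}\label{sectionproof}

\subsection{Statement of the main result}

\begin{theorem}[{Godfard \cite[Theorem 4.1]{Godfard}}]\label{main}
  Let $\cV$ be a geometric modular functor of level $(r,s)$, a genus $0$ geometric modular functor of level $r$,
  or a geometric braided functor of level $r$, over $\C$. There are a number field $K$, an embedding $K\hookrightarrow\C$,
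  and a geometric functor $\cV_K$ over $K$ of the same kind and level, such that $\C\otimes_K\cV_K\simeq\cV$.
  Thus all the bundles, connections and structural isomorphisms of $\cV$ are simultaneously defined over $K$.
\end{theorem}

\subsection{Proof of the main result}

\mbox{}\par\smallskip
\noindent\textbf{Step 1:} The group $G$ and the field $K$.

Let $G$ be the group of pairs $(\sigma,\psi)$, where $\sigma\in\Aut(\C)$ and $\psi$ is a $\sigma$-semilinear automorphism of $\cV$.
This means that $\psi$ is a family of $\sigma$-semilinear, $\cO_X$-linear, horizontal automorphisms, one for each bundle of $\cV$ on each stack $X$,
commuting with the structural isomorphisms. Such a family is the same thing as an isomorphism $\cV^\sigma\to\cV$.
So the image of $G$ in $\Aut(\C)$ is the stabilizer of the isomorphism class of $\cV$, and it has finite index by Corollary~\ref{finiteorbit}.
By construction, $G$ acts on every bundle of $\cV$, and the structural isomorphisms are equivariant.

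Choose a $\Q$-point of each basic stack. Only finitely many bundles of $\cV$ live on basic stacks.
Let $W$ be the direct sum of their fibers at the chosen points and of the duals of these fibers.
Let $P$ and $K$ be given by Lemma~\ref{ring}.

\medskip
\noindent\textbf{Step 2:} All spaces of sections are split.

We claim that each stack has a $\Q$-point at which all the bundles of $\cV$ on it have split fibers.
For a basic stack, the fibers at the chosen point and their duals are submodules of $W$, so they are split.
Any other stack is the target of a gluing map whose factors come earlier in the lexicographic order on $(g,n)$:
use (G-nonsep) if $g>0$, and split off a three-pointed sphere by (G-sep) or (G) if $g=0$.
Take the image of the points already chosen on the factors. The gluing isomorphism writes each fiber at this point,
equivariantly, as a direct sum of tensor products of split modules. This proves the claim.

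By Lemma~\ref{taylor}, $E(U)$ is split for every bundle $E$ of $\cV$ and every chart $U$.

\medskip
\noindent\textbf{Step 3:} Taking invariants.

For a bundle $E$ of $\cV$ on $X_\C$ and a chart $U$ of $X$, put
\[
  E_K(U)=\bigl(P\otimes_\C E(U)\bigr)^G .
\]
Restriction maps, multiplication by $\cO(U)\otimes_\Q K$, and covariant derivatives along vector fields on $U$ commute with $G$,
so they preserve these spaces. By Step 2 and \eqref{comparison}, we have an equivariant isomorphism, compatible with all these operations,
\begin{equation}\label{overP}
  P\otimes_KE_K\simeq P\otimes_\C E .
\end{equation}
The ring $P$ is faithfully flat over the field $K$. Hence each $E_K(U)$ is finite projective over $\cO(U)\otimes_\Q K$,
and $\cO(U')\otimes_{\cO(U)}E_K(U)\to E_K(U')$ is bijective for each map of charts $U'\to U$, because both statements hold after tensoring with $P$.
So $E_K$ is a flat bundle on $X_K$.

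Let $\phi:F\to F'$ be a structural isomorphism of $\cV$. Its source and target are formed from bundles of $\cV$ and trivial bundles by
pullbacks along maps defined over $\Q$, direct sums, tensor products and duals.
Form $F_K$ and $F'_K$ in the same way from the bundles $E_K$. These constructions commute with extension of scalars,
so \eqref{overP} turns $1\otimes\phi$ into an equivariant horizontal isomorphism
\[
  P\otimes_KF_K\longrightarrow P\otimes_KF'_K .
\]
Since $P^G=K$, the invariants of the two sides are $F_K$ and $F'_K$. Thus $1\otimes\phi$ is the base change of a horizontal isomorphism
$\phi_K:F_K\to F'_K$. The $\phi_K$ satisfy every identity satisfied by the $\phi$, since this can be checked after tensoring with $P$.
The ranks of the bundles are unchanged. So the $E_K$ and the $\phi_K$ form a geometric functor $\cV_K$ over $K$, and
\[
  P\otimes_K\cV_K\simeq P\otimes_\C\cV .
\]
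Finally, the Nullstellensatz provides a $\C$-algebra map $z:P\to\C$. It restricts to an embedding of $K$ into $\C$,
and extension of scalars along $z$ gives $\C\otimes_K\cV_K\simeq\cV$. \qed

\begin{remark}
  The connections in the conjecture of Etingof and Varchenko live on configuration spaces and on open moduli spaces of curves.
  They are pulled back from the bundles above along maps defined over $\Q$, so they too are defined over $K$.
  The comparison between the gluing isomorphisms used here and those of \cite{BK} is a separate matter, independent of the proof of Theorem~\ref{main}.
  It is carried out in \cite[Section 3]{Godfard}.
\end{remark}


\end{document}
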